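\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Qlbar}{\overline{\QQ}_\ell}
\newcommand{\Vl}{\mathrm{V}_\ell}
\newcommand{\rhoA}{\rho_{A,\lambda}}
\newcommand{\rhot}{\widetilde{\rho}_\lambda}
\newcommand{\eps}{\varepsilon}

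\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Pairings on the Galois representations of $K$-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Florit and Pacetti attached to an abelian $K$-variety an absolutely
  irreducible $\ell$-adic representation of $\Gal_K$, and gave it a
  pairing under a condition on a twisting character. We determine when
  the twist can be chosen so that the pairing exists. For Albert type
  IV there is no obstruction. For the other types the obstruction is
  given by local invariants of a Brauer class, and when it does not
  vanish the dimension has to be exactly doubled. A reciprocity law
  relates this class to the endomorphism algebra, and we use it to
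  classify the algebras for which an obstruction can occur. As an
  application we construct, over every number field $K$, varieties
  whose $4$-dimensional representations are never essentially
  self-dual.
\end{abstract}

\maketitle

\section*{Introduction}
Let $L/K$ be a Galois extension of number fields and let $A/L$ be a
simple abelian variety of dimension $g$. Write $D$ for its algebra of
endomorphisms over $L$, $E$ for the center of $D$ and $d$ for its Schur
index. Over $\Qlbar$, the Tate module of $A$ breaks into irreducible
representations $\rho_\lambda$ of $\Gal_L$ of dimension
$n=2g/(d[E:\QQ])$.

Suppose that $A$ is a $K$-variety, so that there is an $L$-isogeny
$\mu_\sigma:{}^\sigma A\to A$ for each $\sigma\in\Gal_K$. Then $\Gal_K$
acts on $E$ by $\varphi\mapsto\mu_\sigma{}^\sigma\varphi\mu_\sigma^{-1}$.
Let $\Gamma\subseteq\Aut(E)$ be the image of this action, let
$E_0=E^\Gamma$, and let $L'$ be the field cut out by the action, so that
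\[
  \Gal(L'/K)\simeq\Gamma=\Gal(E/E_0).
\]
The $K$-variety is \emph{strong} when $\Gamma$ is trivial. Generalizing
Ribet's work on $\QQ$-curves \cite{Rib04}, Florit and Pacetti proved
that a twist of $\rho_\lambda$ extends to a representation $\rhot$ of
$\Gal_{L'}$, and obtained by induction an absolutely irreducible
representation $\rhoA$ of $\Gal_K$ of dimension
\[
  N=n\,|\Gamma|=\frac{2g}{d[E_0:\QQ]}
\]
(\cite[Theorems 3.3 and 3.15]{FP}, for the primes with their Property
(P)). A polarization of $A$ gives $\rho_\lambda$ a pairing, and by
\cite[\S4]{FP} this pairing passes to $\rhoA$ provided that a certain
character extends to $\Gal_K$. As $\rhot$ is only defined up to twist,
the following problem remains.

\vspace{3pt}
{\bf \noindent Question:} Can the representation attached to a
$K$-variety always be chosen so that it preserves a pairing?
\vspace{3pt}

The answer is no, and we describe the exceptions. To begin with, the
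$\rhoA$ can be chosen to form a compatible system, irreducible at every
prime, which comes from an abelian variety over $K$ and carries a
hermitian pairing (Theorem~\ref{thm:system}). A polarization can give a
\emph{bilinear} pairing only when $E_0$ is totally real. In that case we
prove the following.
\begin{enumerate}
\item If $A$ has Albert type IV, the system can always be chosen
  symplectic, and it can always be chosen orthogonal
  (Theorem~\ref{thm:IV}).
\item If $A$ has type I, II or III, it has a canonical class
  $b_A\in\Br(L')[2]$. The pairing extends, for a suitable twist, if and
  only if $b_A$ vanishes at every finite place of even local degree over
  $K$ (Theorem~\ref{thm:criterion}). Otherwise we call $A$
  \emph{obstructed}.
\item Suppose that all geometric endomorphisms are defined over $L$.
  Then every representation of $\Gal_K$ built from $A$ has dimension
  divisible by $N$. If $A$ is obstructed, those with a pairing have
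  dimension divisible by $2N$, and $2N$ is attained by irreducible ones
  (Proposition~\ref{prop:dimension} and Theorem~\ref{thm:double}).
\item A pair $(D,\Gamma)$ of type I, II or III comes from an obstructed
  variety, for some $K$, if and only if there is an element
  $s\in\Gamma$ of order $2$ for which the quaternion class
  $(E/E^s,-1)$ is either zero or the corestriction of $[D]$
  (Theorem~\ref{thm:classification}).
\item For every number field $K$ there are infinitely many obstructed
  $K$-varieties with $N=4$ (Theorem~\ref{thm:examples}). For $K=\QQ$,
  one of them is the Jacobian of
  \begin{equation}\label{eq:curve}
    y^2=(x+2)\bigl(x^4-4x^2+2+1/\sqrt3\bigr).
  \end{equation}
\end{enumerate}
Statement (4) rests on a reciprocity law between the field of definition
and the field of coefficients (Theorem~\ref{thm:reciprocity}). Its
existence part gives no control on $K$ or on the dimension.

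Much of Theorem~\ref{thm:system} has antecedents. For strong
$K$-varieties the abelian variety over $K$ was constructed by Guitart
\cite{Gui}. Our description of $\rhot$ is the tensor decomposition of
Fit\'e and Guitart \cite{FG}, which Mudigonda \cite[Theorem 1.3]{Mud}
proved at the level of compatible systems for geometrically simple
varieties over $K$. The pairing on $\rhot$ in types I, II and III, and
hence the case $\Gamma=1$ of (2), is essentially the main theorem of
Fit\'e, Florit and Guitart \cite{FFG}; see also \cite{Mud}. These
pairings are equivariant for $\Gal_{L'}$, and our contribution is the
passage from $L'$ to $K$. The class $b_A$ generalizes the sign component
of the class of a $\QQ$-curve, studied by Quer \cite{Que}.

Section~\ref{sec:lifts} constructs $\rhot$ for all primes at once, and
Section~\ref{sec:K-varieties} studies its induction.
Section~\ref{sec:pairings} contains the results on the existence of
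pairings. The reciprocity law and the classification are proved in
Section~\ref{sec:obstruction}, and the examples are given in
Section~\ref{sec:applications}.

\vspace{3pt}
\noindent{\bf Notation:} the symbols introduced above keep their meaning.
We also use the following conventions.
\begin{itemize}
\item Number fields, including $E$, are embedded in $\Qbar$. The letter
  $\lambda$ denotes an embedding $\Qbar\to\Qlbar$, for any prime $\ell$,
  and $\chi_\ell$ is the cyclotomic character.
\item $c$ is the complex conjugation of $E$ and $E^+$ is its fixed
  field. It is central in $\Aut(E)$, and it is trivial exactly in types
  I, II and III, when $A$ is said to be \emph{of the first kind}.
\item $X(F)$ is the group of finite order characters
  $\Gal_F\to\Qbar^\times$. We also view them as id\`ele class
  characters, and as $\ell$-adic characters through $\lambda$.
\item $\Ind_{F'}^F$ is induction from $\Gal_{F'}$ to $\Gal_F$.
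  Cohomology has coefficients in $\FF_2$ unless others are shown, so
  $H^2(\Gal_F)=\Br(F)[2]$.
\item Unless it is called hermitian, a \emph{pairing} on a
  representation is a non-degenerate bilinear form which the group
  preserves up to a similitude character.
\end{itemize}

\section{Endomorphisms and lifts}\label{sec:lifts}
By Faltings's theorems \cite{FW},
\[
  \Vl A\otimes\Qlbar\simeq\bigoplus_{j:E\to\Qlbar}\rho_j^{\oplus d},
\]
where the $\rho_j$ are irreducible and pairwise non-isomorphic
representations of $\Gal_L$ of dimension $n$. We write $\rho_\lambda$
for $\rho_{\lambda|_E}$. The Weil pairing gives
\begin{equation}\label{eq:dual}
  \rho_j^\vee\otimes\chi_\ell\simeq\rho_{jc}.
\end{equation}
We say that $L$ is \emph{large} if $\End(A_L)=\End(A_{\Qbar})$. In that
case the $\rho_j$ remain irreducible and pairwise non-isomorphic on
every open subgroup. We assume this only where stated.

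Fix a polarized abelian variety $B/K$ such that $B_L$ is isogenous to a
power of $A$, for instance the restriction of scalars of $A$. Then
$C=\End^0(B_L)$ is a matrix algebra over $D$. The group $\Gal_K$ acts on
$C$ and commutes with the Rosati involution $*$. On the center $E$ this
is the action of the introduction. Indeed, $\varphi\in E$ acts on $B_L$
as the unique $\varphi_B$ with $\varphi_Bf=f\varphi$ for all
$f\in\Hom^0(A,B_L)$, and conjugating this relation gives
${}^\sigma\varphi_B({}^\sigma f\mu_\sigma^{-1})
=({}^\sigma f\mu_\sigma^{-1})(\mu_\sigma{}^\sigma\varphi\mu_\sigma^{-1})$.

Put $V=\Vl B\otimes\Qlbar$ and let $V_j$ be its $j$-eigenspace for $E$,
which is a multiple of $\rho_j$. We have $\sigma V_j=V_{j\sigma^{-1}}$.
Thus $\Gal_K$ permutes the classes of the $\rho_j$, and each of them has
stabilizer $\Gal_{L'}$. Let $U$ be the simple module of
$C\otimes_E\Qbar$.

\begin{definition}
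  A \emph{lift} is a continuous representation $u:\Gal_{L'}\to\GL(U)$
  with finite image such that
  \begin{equation}\label{eq:lift}
    u(\sigma)\varphi u(\sigma)^{-1}={}^\sigma\varphi
    \qquad\text{for all }\varphi\in C.
  \end{equation}
\end{definition}

\begin{lemma}\label{lem:lift}
  Lifts exist, and any two differ by an element of $X(L')$. Given a
  lift $u$, the formula $\sigma f=\sigma\circ f\circ u(\sigma)^{-1}$
  defines a representation $\rhot$ of $\Gal_{L'}$ on
  $\Hom_{C\otimes\Qbar}(U,V)$, where $\Qbar$ acts on $V$ through
  $\lambda$. There is $\psi\in X(L)$, independent of $\lambda$, with
  $\rhot|_{\Gal_L}\simeq\rho_\lambda\otimes\psi$.
\end{lemma}
\begin{proof}
  By Skolem--Noether, the action on $C$ gives a homomorphism
  $\Gal(L/L')\to\PGL(U)$. It lifts to $\Gal_{L'}$ by Tate's theorem that
  $H^2(\Gal_F,\Qbar^\times)=0$ for the trivial action and any number
  field $F$ \cite[\S6.5]{Ser77}. Two lifts differ by a character.
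  Relation \eqref{eq:lift} shows that $\sigma f$ is $C$-linear.
  Evaluation identifies $u\otimes\rhot$ with $V_{\lambda|_E}$, and $u$
  is scalar on $\Gal_L$, so we can take $\psi=u^{-1}|_{\Gal_L}$.
\end{proof}

\begin{remark}\label{rem:canonical}
  The character $\psi$ is invariant under conjugation by $\Gal_{L'}$.
  Hence $\rhot(\sigma)$ conjugates $\rho_\lambda(h)$ to
  $\rho_\lambda(\sigma h\sigma^{-1})$ for all $h\in\Gal_L$, and by
  Schur's lemma this determines $\rhot(\sigma)$ up to a scalar. So, up
  to twist by $X(L')$, the representation $\rhot$ does not depend on
  $B$ and is the one of \cite[Theorem 3.3]{FP}.
\end{remark}

\section{$K$-varieties}\label{sec:K-varieties}
Given a lift, we put $\rhoA=\Ind_{L'}^K\rhot$. For a field $F$ between
$K$ and $L'$, let $U_F=\Ind_{L'}^FU=\bigoplus\sigma U$, on which $C$
acts by $\varphi(\sigma x)=\sigma({}^{\sigma^{-1}}\varphi\,x)$. Then
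\eqref{eq:lift} holds on $U_F$ for all $\sigma\in\Gal_F$, and
\begin{equation}\label{eq:induction}
  \Hom_{C\otimes\Qbar}(U_F,V)\simeq\Ind_{L'}^F\rhot .
\end{equation}

\subsection{The compatible system}

\begin{lemma}\label{lem:irreducible}
  Let $F'/F$ be a Galois extension of number fields and let $\pi$ be an
  irreducible representation of $\Gal_{F'}$ over $\Qlbar$, ramified at
  finitely many places. There is a quadratic $\eta\in X(F')$ such that
  $\Ind_{F'}^F(\pi\otimes\eta)$ is irreducible. Given
  $s\in\Gal(F'/F)$ of order $2$, one may instead take $\eta$ of the form
  $\eta_0/{}^s\eta_0$ with $\eta_0\in X(F')$.
\end{lemma}
\begin{proof}
  Choose a prime $v\nmid6$ of $F$ which splits completely in
  $F'(\zeta_3)$ and above which $\pi$ is unramified, and let $w\mid v$.
  By Grunwald--Wang there is a character $\eta$ of order $2$ (resp.\
  $\eta_0$ of order $3$) ramified at $w$ and at no other place above
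  $v$. Inertia at $w$ acts by scalars on each conjugate
  ${}^\sigma(\pi\otimes\eta)$. In the first case it acts non-trivially
  only for $\sigma=1$. In the second it acts by $\eta_0$ for $\sigma=1$,
  by $\eta_0^{-1}$ for $\sigma=s$, and trivially otherwise. Mackey's
  criterion applies in both cases.
\end{proof}

\begin{theorem}\label{thm:system}
  For every lift there are a CM field $H$ and an abelian variety $B'/K$
  with $H\subseteq\End^0(B')$ such that:
  \begin{enumerate}
  \item for every $\lambda$, the representation $\rhoA$ is the
    $\lambda|_H$-eigenspace of $\Vl B'\otimes\Qlbar$, so the $\rhoA$
    form a compatible system of dimension $N$ with coefficients in $H$;
  \item for every $\ell$, the $H\otimes\QQ_\ell$-module $\Vl B'$ has a
    non-degenerate hermitian pairing with similitude character
    $\chi_\ell$;
  \item if one $\rhoA$ is irreducible, then all of them are.
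  \end{enumerate}
  They are irreducible for a suitable lift.
\end{theorem}
\begin{proof}
  Let $G$ be a finite quotient of $\Gal_K$ through which it acts on $C$
  and on $U_K$, and let $\Lambda=\bigoplus_{\sigma\in G}C\sigma$ be the
  skew group algebra. The involution
  $(\varphi\sigma)^*=\sigma^{-1}\varphi^*$ is positive, because for
  $a=\sum\varphi_\sigma\sigma$ the trace of $aa^*$ is
  $|G|\sum\Tr_{C/\QQ}(\varphi_\sigma\varphi_\sigma^*)$. So $\Lambda$ is
  a product of simple algebras with totally real or CM centers. Every
  Brauer class of a number field has a cyclotomic splitting field,
  hence some CM field $H$ splits $\Lambda$. Then $U_K$ descends to a
  $\Lambda\otimes H$-module $U_0$.

  Choose a $G$-stable lattice $\mathcal L$ in the $\QQ$-vector space
  $U_0$. Then $\Hom(\mathcal L,B)$ is an abelian variety over $K$, a
  twist of a power of $B$. The condition of being $C$-linear cuts out a
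  Galois-stable abelian subvariety $B'$, on which $H$ acts up to
  isogeny, and $\Vl B'=\Hom_C(U_0,\Vl B)$. Now (1) follows from
  \eqref{eq:induction}, the compatibility being that of the
  $\lambda$-adic representations of an abelian variety
  \cite[\S2.1]{Rib76}.

  The variety $B'$ has a polarization whose Rosati involution is complex
  conjugation on $H$. One is obtained from any polarization $\phi$ as
  $\sum h_i^\vee\phi h_i/\Tr(h_i\bar h_i)$, where $(h_i)$ is an
  orthogonal basis of $H$ for the form $\Tr(x\bar y)$. If
  $\delta\in H^\times$ is totally imaginary, its Weil pairing is the
  trace of $\delta$ times a unique hermitian form. This gives (2).
  By Faltings,
  $\End(\rhoA)=\End^0_H(B')\otimes_{H,\lambda}\Qlbar$, which gives (3).
  The last claim is Lemma~\ref{lem:irreducible}.
\end{proof}

\subsection{Dimension}

\begin{definition}
  A continuous representation of $\Gal_K$ over $\Qlbar$ is \emph{built
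  from $A$} if its restriction to some open subgroup of $\Gal_L$ is a
  direct sum of copies of the $\rho_j$.
\end{definition}

\begin{proposition}\label{prop:dimension}
  Suppose that $L$ is large. The representations built from $A$ are the
  sums
  \[
    \pi=\bigoplus_\lambda\Ind_{L'}^K(\rhot\otimes r_\lambda),
  \]
  where $\lambda$ runs over chosen extensions of the embeddings
  $E_0\to\Qlbar$ and the $r_\lambda$ are (possibly zero) representations
  of $\Gal_{L'}$ with finite image. In particular $N$ divides
  $\dim\pi$.
\end{proposition}
\begin{proof}
  Such sums are clearly built from $A$. Conversely, restrict $\pi$ to a
  small open normal subgroup $G'$ of $\Gal_K$, and let $\pi_j$ be its
  $\rho_j$-isotypic part. The group $\Gal_K$ permutes the $\pi_j$
  through the free action of $\Gamma$ on the $j$. For $j=\lambda|_E$ we
  have $\pi_j\simeq\rhot\otimes\Hom_{G'}(\rhot,\pi)$ as representations
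  of $\Gal_{L'}$, and $G'$ acts trivially on the second factor.
\end{proof}

\section{Equivariant pairings}\label{sec:pairings}
The field $E_0$ is totally real exactly when $c\in\Gamma$. If
$c\notin\Gamma$, then $j$ and $jc$ lie in different $\Gamma$-orbits. By
\eqref{eq:dual}, for $L$ large, no $\rhoA$ then has a pairing whose
similitude character is $\chi_\ell$ up to finite order, and the
polarization yields only the hermitian pairing of
Theorem~\ref{thm:system}. \emph{From now on we assume that
$c\in\Gamma$.}

Let $L^+$ be the subfield of $L'$ fixed by $c$, a Galois extension of
$K$. For $\eta\in X(L')$ define $\eta^+\in X(L^+)$ to be $\eta^2$ if $A$
is of the first kind, and $\eta\circ\Ver$ in type IV. Here $\Ver$ is the
transfer, so that $\eta\circ\Ver$ is the restriction of $\eta$ to the
id\`eles of $L^+$.

We fix a non-degenerate bilinear form $\langle\,,\rangle$ on
$U^+=U_{L^+}$ for which the adjoint of $\varphi\in C$ is $\varphi^*$. If
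$A$ is of the first kind, then $U^+=U$ and the form is unique up to a
scalar. As $*$ is positive, the form is symmetric in types I and II and
alternating in type III. In type IV we have $U^+=U\oplus U'$, and $*$
exchanges the factors of
$C\otimes_{E^+}\Qbar=\End(U)\times\End(U')$. Thus $U$ and $U'$ are
isotropic and dual to each other. The form may then be taken symmetric
or alternating as we wish, and after this choice it is unique up to a
scalar.

Given a lift, uniqueness shows that $\Gal_{L^+}$ acts on $U^+$ by
similitudes. We write $\eps^{-1}\in X(L^+)$ for the similitude
character.

\begin{proposition}\label{prop:epsilon}
  The character $\eps$ has the following properties.
  \begin{enumerate}
  \item For every $\lambda$, the representation $\Ind_{L'}^{L^+}\rhot$
    has a pairing $\Psi_\lambda$ with similitude character
    $\eps\chi_\ell$. It is alternating if $\langle\,,\rangle$ is
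    symmetric, and symmetric otherwise.
  \item Twisting $\rhot$ by $\eta\in X(L')$ replaces $\eps$ by
    $\eps\eta^+$.
  \item If $\sigma\in\Gal_K$ and $\tau\in\Gal_{E_0}$ agree on $E$, there
    is $\eta\in X(L')$ such that
    $\tau(\eps(\sigma^{-1}h\sigma))=\eps(h)\eta^+(h)$ for all
    $h\in\Gal_{L^+}$.
  \item If $\eps\eta^+$ extends to $\Gal_K$ for some $\eta\in X(L')$,
    then there is a lift for which every $\rhoA$ is irreducible and has
    a pairing extending $\Psi_\lambda$, with the same symmetry.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (1) Let $\Phi$ be the Weil pairing on $V$ and let $(x_i)$, $(x_i')$
  be dual bases of $U^+$. Using \eqref{eq:induction}, put
  $\Psi_\lambda(f,f')=\sum_i\Phi(fx_i,f'x_i')$. The tensor
  $\sum x_i\otimes x_i'$ has the symmetry of $\langle\,,\rangle$, and
  $h^{-1}$ multiplies it by $\eps(h)$. This gives the symmetry and the
  similitude character. For $x\in U$ and $x'$ in the dual summand,
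  Schur's lemma gives $\Phi(fx,f'x')=a\langle x,x'\rangle$ for a scalar
  $a$. If $f$ and $f'$ are supported on these summands, then
  $\Psi_\lambda(f,f')=a\dim U$. As $\Phi$ pairs $V_j$ and $V_{jc}$
  perfectly, $\Psi_\lambda$ is non-degenerate.

  (2) The lift becomes $u\otimes\eta^{-1}$, and the claim is clear for
  the first kind. In type IV write $U'=h_0U$. The actions of
  $h\in\Gal_{L'}$ on $U$ and $U'$ get divided by $\eta(h)$ and
  $\eta(h_0^{-1}hh_0)$, and those of $h_0$ by $1$ and $\eta(h_0^2)$. In
  each case $\eps$ is multiplied by the product of the two factors,
  which is the value of $\eta\circ\Ver$.

  (3) The automorphism $\sigma\otimes\tau$ preserves each simple factor
  of $C\otimes_{E^+}\Qbar$. So there is a $\tau$-semilinear bijection
  $t$ of $U^+$, preserving $U$, with
  $t\varphi t^{-1}={}^\sigma\varphi$ for $\varphi\in C$. By uniqueness,
  $\langle t\,\cdot,t\,\cdot\rangle$ is a multiple of
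  $\tau\langle\cdot,\cdot\rangle$. Letting $h\in\Gal_{L^+}$ act on $U^+$
  as $t(\sigma^{-1}h\sigma)t^{-1}$ gives a new linear action which
  satisfies \eqref{eq:lift}. It is therefore induced from a lift, and
  its similitude character is
  $h\mapsto\tau(\eps(\sigma^{-1}h\sigma))^{-1}$. Now apply (2).

  (4) By (2) we may assume that $\eps$ extends to $\theta\in X(K)$.
  Lemma~\ref{lem:irreducible}, with $s=c$ in type IV, provides a further
  twist $\eta$ with $\eta^+=1$ that makes one $\rhoA$ irreducible, and
  hence all of them. As in \cite[Proposition 4.5]{FP}, declare distinct
  translates of $\Ind_{L'}^{L^+}\rhot$ in $\rhoA$ to be orthogonal, and
  pair $\sigma f$ with $\sigma f'$ by
  $\theta\chi_\ell(\sigma)\Psi_\lambda(f,f')$.
\end{proof}

\subsection{Type IV}
We need a standard fact from class field theory, whose proof we recall.

\begin{lemma}\label{lem:transfer}
  Let $F'/F$ be a quadratic extension of number fields. If
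  $\theta\in X(F)$ is trivial at the real places which become complex in
  $F'$, then $\theta=\eta\circ\Ver$ for some $\eta\in X(F')$.
\end{lemma}
\begin{proof}
  Consider the $\Gal(F'/F)$-stable subgroups of $\A_{F'}^\times$ which
  are the product of the archimedean identity component and a compact
  open subgroup of the finite id\`eles. By hypothesis there is one, say
  $J_0$, such that $\theta$ is trivial on $J_0\cap\A_F^\times$. Let
  $\mathcal U$ be the group of units of $F'$ of relative norm $1$. By
  Chevalley's theorem \cite{Che}, every subgroup of finite index in
  $\mathcal U$ is a congruence subgroup. So there is another such group
  $J\subseteq J_0$ with $\mathcal U\cap J\subseteq(\mathcal U\cap J_0)^2$.

  Suppose that $ak\in\A_F^\times$, with $a\in F'^\times$ and $k\in J$.
  Then $a/\bar a=\bar k/k$ lies in $\mathcal U\cap J$, so it equals
  $e^2=e/\bar e$ for some $e\in\mathcal U\cap J_0$. Hence
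  $a/e\in F^\times$ and $ek\in J_0\cap\A_F^\times$, which gives
  $\theta(ak)=1$. Thus $\theta$ is a character of a subgroup of the
  finite abelian group $\A_{F'}^\times/F'^\times J$, and it extends to
  the whole group.
\end{proof}

\begin{theorem}\label{thm:IV}
  Suppose that $A$ has type {\rm IV} and that $E_0$ is totally real.
  There is a lift for which every $\rhoA$ is irreducible and has an
  alternating pairing, and a lift for which every $\rhoA$ is irreducible
  and has a symmetric pairing. In each case the similitude character is
  $\theta\chi_\ell$, with $\theta\in X(K)$ independent of $\lambda$ and
  $\theta^2=1$.
\end{theorem}
\begin{proof}
  Choose the symmetry of $\langle\,,\rangle$ and any lift. Let
  $h\in\Gal_{L^+}\setminus\Gal_{L'}$ be a complex conjugation. Then
  $\Ver(h)=h^2=1$ and $\eps(h)=\pm1$. By
  Proposition~\ref{prop:epsilon}(3),
  $\eps(\sigma^{-1}h\sigma)=\eps(h)$ for all $\sigma\in\Gal_K$. So
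  $\eps(h)$ depends only on the real place of $K$ attached to $h$. By
  weak approximation there is $\theta\in X(K)$ with $\theta^2=1$ and
  $\theta(h)=\eps(h)$ for all such $h$. Lemma~\ref{lem:transfer} gives
  $\eta$ with $\eps\eta^+=\theta|_{\Gal_{L^+}}$, and
  Proposition~\ref{prop:epsilon}(4) applies.
\end{proof}

\subsection{Types I, II and III}
For the rest of the article $A$ is of the first kind, so $L^+=L'$. On
$\rho_\lambda$, the form $\Psi_\lambda$ is the pairing with similitude
character $\chi_\ell$, which is unique up to a scalar. By Tate's
theorem, the squaring map on $\Qbar^\times$ gives an isomorphism
\[
  \partial:X(F)/X(F)^2\overset{\sim}{\longrightarrow}\Br(F)[2]
\]
for each number field $F$. It commutes with restriction.

\begin{definition}
  Put $b_A=\partial\eps\in\Br(L')[2]$. The $K$-variety $A$ is
  \emph{obstructed} if $\inv_w(b_A)\ne0$ for some finite place $w$ of
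  $L'$ of even local degree over $K$.
\end{definition}

By Proposition~\ref{prop:epsilon}(2) and Remark~\ref{rem:canonical},
$b_A$ depends neither on the lift nor on $B$. It is $\Gamma$-invariant
by Proposition~\ref{prop:epsilon}(3), since $\tau$ raises a character of
finite order to an odd power. A finite order character of
$L_w'^\times$ is a square exactly when it is trivial on $-1$, so
\begin{equation}\label{eq:sign}
  \inv_w(b_A)\neq0\iff\eps_w(-1)=-1.
\end{equation}

\begin{theorem}\label{thm:criterion}
  For a $K$-variety of the first kind, the following are equivalent.
  \begin{enumerate}
  \item For some lift and some $\lambda$, the form $\Psi_\lambda$
    extends to a pairing on $\rhoA$.
  \item For some lift, every $\rhoA$ is irreducible and has a pairing
    extending $\Psi_\lambda$, alternating in types {\rm I} and {\rm II}
    and symmetric in type {\rm III}.
  \item $b_A$ is the restriction of a class in $\Br(K)[2]$.
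  \item $A$ is not obstructed.
  \end{enumerate}
  In particular they hold whenever $[E:E_0]$ is odd.
\end{theorem}
\begin{proof}
  Condition (3) says that $\eps\eta^2$ extends to $\Gal_K$ for some
  $\eta\in X(L')$. It implies (2) by Proposition~\ref{prop:epsilon}(4),
  and (2) implies (1). If (1) holds with similitude character $\nu$,
  then $\nu\chi_\ell^{-1}$ extends $\eps$, which gives (3). Restriction
  multiplies local invariants by local degrees, so (3) implies (4).

  Assume (4). The invariant $a_v=\inv_w(b_A)$ depends only on the place
  $v$ of $K$ below $w$. It vanishes when the local degree is even (for
  archimedean $v$, because $w$ is then complex). If $|\Gamma|$ is odd,
  each $v$ has an odd number of places above it, so
  $\sum_va_v=\sum_w\inv_w(b_A)=0$. If $|\Gamma|$ is even, Chebotarev's
  theorem gives a finite place of even local degree, and we change $a_v$
  there, if needed, so that $\sum_va_v=0$. In both cases the $a_v$ are
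  the invariants of a class in $\Br(K)[2]$ which restricts to $b_A$.
\end{proof}

When $L$ is large, no other construction gets around the obstruction.

\begin{theorem}\label{thm:double}
  Suppose that $L$ is large and that $A$ is obstructed. If a
  representation built from $A$ has a pairing, with any similitude
  character, then its dimension is divisible by $2N$. For every $\ell$
  there are irreducible representations of dimension $2N$ built from $A$
  with an alternating pairing, and others with a symmetric pairing, the
  similitude character being $\chi_\ell$.
\end{theorem}
\begin{proof}
  Let $\pi$ be as in Proposition~\ref{prop:dimension}, with
  $\pi\simeq\pi^\vee\otimes\nu$. By \eqref{eq:dual},
  $(\det\rho_j)^2=\chi_\ell^n$, so taking determinants shows that
  $\theta=\nu\chi_\ell^{-1}$ has finite order. By \eqref{eq:dual} again,
  the isotypic parts $\pi_j$ are mutually orthogonal. Each
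  $\rhot\otimes r_\lambda$ therefore has a pairing with similitude
  character $\theta\chi_\ell$, whence
  $r_\lambda\simeq r_\lambda^\vee\otimes\theta\eps^{-1}$ and
  \[
    (\theta\eps^{-1})^{\dim r_\lambda}=(\det r_\lambda)^2 .
  \]
  By Theorem~\ref{thm:criterion}, $\theta\eps^{-1}$ is not a square in
  $X(L')$. So every $\dim r_\lambda$ is even.

  For the second claim, take a quadratic extension $F/L'$ in which all
  real places split, and let $r=\Ind_F^{L'}\eta$ with $\eta\in X(F)$. It
  has a symmetric pairing with similitude character $\eta\circ\Ver$, and
  an alternating one whose similitude character is $\eta\circ\Ver$ times
  the character of $F/L'$. By Lemma~\ref{lem:transfer}, either of the two
  characters can be made equal to $\eps^{-1}$. By
  Lemma~\ref{lem:irreducible}, we can make $r$ irreducible without
  changing $\eta\circ\Ver$. Then $\rhot\otimes r$ has a pairing of the
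  desired symmetry with similitude character $\chi_\ell$, and so does
  its induction to $\Gal_K$. The latter is irreducible, because the
  $\rho_j$ are irreducible and distinct on every open subgroup.
\end{proof}

\section{The obstruction and the endomorphism algebra}\label{sec:obstruction}
Let $G'$ be an open subgroup of index $2$ in a profinite group $G$, and
let $z\in H^1(G)$ be the class with kernel $G'$. The cohomology sequence
of $0\to\FF_2\to\FF_2[G/G']\to\FF_2\to0$ is the exact sequence
(see \cite{Ara})
\begin{equation}\label{eq:arason}
  H^i(G)\xrightarrow{\res}H^i(G')\xrightarrow{\cores}H^i(G)
  \xrightarrow{z\cup}H^{i+1}(G)\xrightarrow{\res}H^{i+1}(G').
\end{equation}
For a quadratic extension $F(\sqrt a)/F$ with class $z$, we denote
$z^2\in\Br(F)[2]$ by $(F(\sqrt a)/F,-1)$. It is the class of the
quaternion algebra $(a,-1)$, and it vanishes exactly when $-1$ is a norm
from $F(\sqrt a)$.

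\subsection{A reciprocity law}
Let $\Pi$ be the group of pairs
$(\sigma,\tau)\in\Gal_K\times\Gal_{E_0}$ which agree on $E$. Rescaling
the map $t$ in the proof of Proposition~\ref{prop:epsilon}(3), we get
for each such pair a $\tau$-semilinear bijection $t$ of $U$, unique up
to sign, such that
\[
  t\varphi t^{-1}={}^\sigma\varphi\quad(\varphi\in C),\qquad
  \langle t\,\cdot,t\,\cdot\rangle=\tau\langle\cdot,\cdot\rangle .
\]
The triples $(\sigma,\tau,t)$ form a central extension of $\Pi$ by
$\{\pm1\}$. A model of $(U,\langle\,,\rangle)$ over a number field
splits it over an open subgroup, and makes it a profinite group. Let
$\xi_A\in H^2(\Pi)$ be its class.

\begin{lemma}\label{lem:xi}
  The class $\xi_A$ restricts to $b_A$ on $\Gal_{L'}\times1$ and to
  $[D]$ on $1\times\Gal_E$.
\end{lemma}
\begin{proof}
  Above $(\sigma,1)$ we can take $t=\sqrt{\eps(\sigma)}\,u(\sigma)$, and
  the resulting cocycle represents $\partial\eps$. Above $(1,\tau)$, the
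  maps $t_\tau$ are semilinear and commute with $C$. So
  $t_\tau t_{\tau'}t_{\tau\tau'}^{-1}$ is the usual cocycle for the
  Brauer class $[C]=[D]$. The sign convention is immaterial, as
  $2[D]=0$.
\end{proof}

\begin{theorem}\label{thm:reciprocity}
  Let $s\in\Gamma$ have order $2$. In
  $\Br(L'^s)[2]\otimes_{\FF_2}\Br(E^s)[2]$ we have
  \[
    \cores_{L'/L'^s}(b_A)\otimes(E/E^s,-1)
    =(L'/L'^s,-1)\otimes\cores_{E/E^s}[D].
  \]
\end{theorem}
\begin{proof}
  Replacing $K$ by $L'^s$, we may assume that $\Gamma=\{1,s\}$. Let $x$
  and $y$ be the classes of $L'/K$ and $E/E_0$. Then $\Pi$ is the kernel
  of $x+y$ on $G=\Gal_K\times\Gal_{E_0}$. Put
  $\kappa=\cores(\xi_A)\in H^2(G)$. By \eqref{eq:arason},
  $(x+y)\kappa=0$, and multiplying by $x+y$ gives
  \[
    (x^2+y^2)\kappa=0.
  \]
  Use the K\"unneth decomposition
  $H^*(G)=H^*(\Gal_K)\otimes H^*(\Gal_{E_0})$. The components of
  $\kappa$ of bidegrees $(2,0)$ and $(0,2)$ are its restrictions to the
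  two factors. Neither factor lies in $\Pi$, so by the double coset
  formula and Lemma~\ref{lem:xi} these components are $\cores(b_A)$ and
  $\cores[D]$. The theorem is the component of bidegree $(2,2)$ of the
  displayed equation.
\end{proof}

\begin{corollary}\label{cor:necessary}
  If $A$ is obstructed, there is $s\in\Gamma$ of order $2$ such that
  \begin{equation}\label{eq:condition}
    (E/E^s,-1)=0\qquad\text{or}\qquad(E/E^s,-1)=\cores_{E/E^s}[D].
  \end{equation}
\end{corollary}
\begin{proof}
  Let $w$ have even local degree and $\inv_w(b_A)\neq0$, and let $s$ be
  an element of order $2$ in its decomposition group. Then $w$ is the
  only place of $L'$ above its restriction to $L'^s$. Local
  corestriction preserves invariants, so $\cores_{L'/L'^s}(b_A)\ne0$. If
  also $(E/E^s,-1)\ne0$, then Theorem~\ref{thm:reciprocity} is an
  equality of non-zero pure tensors over $\FF_2$, and their factors must
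  agree.
\end{proof}

\subsection{The converse}
For any $K$-variety the group $\Gamma$ fixes $[D]\in\Br(E)$, because
$\Gal_K$ acts on $C$. Apart from this, \eqref{eq:condition} is the only
constraint.

\begin{theorem}\label{thm:classification}
  Let $D$ be a division algebra of Albert type {\rm I}, {\rm II} or
  {\rm III} with center $E$, and let $\Gamma\subseteq\Aut(E)$ be a
  subgroup fixing $[D]$. The following are equivalent.
  \begin{enumerate}
  \item For some number field $K$ there is an obstructed $K$-variety
    with invariants $(D,\Gamma)$.
  \item Some $s\in\Gamma$ of order $2$ satisfies \eqref{eq:condition}.
  \end{enumerate}
  When they hold, the variety can be chosen with $L$ large.
\end{theorem}

For $D=E$, condition (2) says that $-1$ is a norm from $E$ to $E^s$ for
some $s$ of order $2$. The next proposition reduces the theorem to
algebra. It uses twisted PEL moduli spaces, which were employed to
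prescribe Galois actions on endomorphisms in \cite[\S5]{Mud}.

\begin{proposition}\label{prop:realization}
  Let $C$ be a simple $\QQ$-algebra with totally real center and a
  positive involution $*$, let $Q$ be a finite group acting on $(C,*)$,
  and let $h:\Gal_{\QQ_3}\to Q$ be a continuous homomorphism. There are
  a number field $K$ with a place $v$ such that $K_v=\QQ_3$, a
  surjection $\Gal_K\to Q$ restricting to $h$ at $v$, and a polarized
  abelian variety $B/K$ such that $\End^0(B_{\Qbar})$, with its Rosati
  involution and its Galois action, is isomorphic to $(C,*)$.
\end{proposition}
\begin{proof}
  We use Hilbert's irreducibility theorem with approximation: a Hilbert
  subset of affine space over a number field is dense at any given place
  \cite{Eke}.

  Embed $Q$ in a symmetric group $S_k$. Approximate a polynomial for the
  \'etale $\QQ_3$-algebra attached to $h$ by a rational polynomial with
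  Galois group $S_k$. By Krasner's lemma, this gives a surjection
  $\Gal_\QQ\to S_k$ restricting to $h$ at $3$. The preimage of $Q$ is
  $\Gal_{K_1}$ for a number field $K_1$, which has a place $v_1$ with
  completion $\QQ_3$ and local homomorphism $h$.

  Choose an order $\mathcal O\subset C$ stable under $Q$ and $*$, and
  view it as an \'etale sheaf of rings over $K_1$. Let $\mathcal E/K_1$
  be an elliptic curve and let $B_0=\mathcal O^2\otimes\mathcal E$, a
  twist of a power of $\mathcal E$. The $Q$-invariant form
  $\Tr(\varphi\varphi'^*)$ gives a polarization of $B_0$ over $K_1$,
  whose Rosati involution is $*$ on $\mathcal O$. Consider the moduli
  scheme over $K_1$ of polarized abelian varieties with an action of the
  sheaf $\mathcal O$, compatible with $*$, and an isomorphism of their
  $5$-torsion with $B_0[5]$. Let $S$ be its connected component through
  $B_0$. Over a finite extension of $K_1$ this is a usual PEL moduli
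  problem, so $S$ is smooth and quasi-projective \cite[\S5]{Kot}. It has
  a rational point, so it is geometrically irreducible.

  Write $C=M_r(D)$ with $D$ a division algebra. Up to isogeny, the
  complex fibres over $S$ are the $r$-th powers of the members of one of
  Shimura's families with multiplication by $D$, whose first homology
  has rank $4r$ over $D$. In types I, II and III and in rank greater
  than $2$, the generic member of such a family has endomorphism algebra
  exactly $D$ \cite[Theorem 5]{Shi}. So the geometric generic fibre over
  $S$ has endomorphism algebra $C$.

  We now specialize, following Serre and Noot \cite{Ser89,Noo}. Fix
  $\ell$, and let $\mathcal G$ be the image of $\pi_1(S)$ in the product
  of $Q$ and the automorphism group of the $\ell$-adic Tate module. It
  surjects onto $Q$. It is a compact $\ell$-adic Lie group, so its
  Frattini subgroup is open \cite[\S10.6]{Ser89} and defines a connected
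  finite \'etale cover $S'\to S$. Shrink $S$ so that it is finite
  \'etale over an open subset of affine space. It still has
  $\QQ_3$-points, since these were Zariski dense, and their image in
  affine space is open. Choose a $K_1$-point of this image whose fibre
  in $S'$ is irreducible. Its fibre in $S$ is the spectrum of a number
  field $K$ with a place $v\mid v_1$ of local degree $1$. The group
  $\Gal_K$ surjects onto the Frattini quotient of $\mathcal G$, and
  hence onto $\mathcal G$. The corresponding variety $B/K$ therefore has
  the same $\ell$-adic image as the generic fibre. By Faltings's theorem
  over finitely generated fields \cite[Chapter VI]{FW}, it has the same
  geometric endomorphism algebra.
\end{proof}

To obtain positive involutions we work in the maximal totally real field
$\QQ^{\mathrm{tr}}$. For a totally real number field $F$, put
$T_F=\Gal(\QQ^{\mathrm{tr}}/F)$.

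\begin{lemma}\label{lem:real}
  Inflation $H^2(T_F)\to\Br(F)[2]$ is injective, and its image contains
  every class which is trivial at the real places.
\end{lemma}
\begin{proof}
  An element of $\QQ^{\mathrm{tr}\times}$ is a square exactly when it is
  totally positive. If its square class is $T_F$-invariant, its sign at
  a real embedding depends only on the restriction of the embedding to
  $F$, so by weak approximation the class comes from $F^\times$. The
  inflation-restriction sequence now gives injectivity. A class trivial
  at the real places is a symbol $(a,a')$ with $a$ totally positive.
  Multiplying $a'$ by a norm from $F(\sqrt a)$, we can make it totally
  positive too. Then both $a$ and $a'$ define classes in $H^1(T_F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
  By Corollary~\ref{cor:necessary}, (1) implies (2). Assume (2), and put
  $E_0=E^\Gamma$. Let $\delta\in H^2(T_E)$ be the class of $D$ in types
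  I and II, and the class of $D\otimes_\QQ(-1,-1)_\QQ$ in type III. Put
  $\alpha=\cores(\delta)\in H^2(T_{E^s})$. It inflates to $\cores[D]$ in
  all cases, since $\cores\circ\res=2$. Let $y\in H^1(T_{E^s})$ be the
  class of $E$. By Lemma~\ref{lem:real}, $\delta$ is $\Gamma$-invariant
  and $y^2\in\{0,\alpha\}$. Write $G=\Gal_{\QQ_3}$.

  \vspace{2pt}
  \noindent{\bf Step 1:} there are $0\neq x\in H^1(G)$ and a class
  $\xi\in H^2(\Pi_0)$, where $\Pi_0=\ker(x+y)\subset G\times T_{E^s}$,
  such that $\xi$ is non-zero on $\ker(x)\times1$ and restricts to
  $\delta$ on $1\times T_E$.
  \vspace{2pt}

  Suppose first that $y^2=\alpha$. Let $x$ be the class of
  $\QQ_3(\sqrt3)$, so that $x^2\neq0$, and put $\kappa=x^2+xy+y^2$. Then
  $(x+y)\kappa=x^3+y^3=0$, because $H^3(G)=0$ and
  $y^3=y\cores(\delta)=0$.

  Suppose instead that $y^2=0$. Let $x$ and $x'$ be the classes of
  $\QQ_3(\sqrt{-1})$ and $\QQ_3(\sqrt3)$, so that $x^2=0$ and
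  $xx'\ne0$. Since $\res(\alpha)=\delta+s\delta=0$, \eqref{eq:arason}
  gives $\alpha=yy'$ for some $y'\in H^1(T_{E^s})$. Put
  $\kappa=(x+y)(x'+y')$. Then $(x+y)\kappa=(x^2+y^2)(x'+y')=0$.

  In both cases $\kappa$ is non-zero on $G$ and restricts to $\alpha$ on
  $T_{E^s}$. By \eqref{eq:arason}, $\kappa=\cores(\xi)$ for some
  $\xi\in H^2(\Pi_0)$. By the double coset formula, $\xi$ is non-zero on
  $\ker(x)$, and $\xi|_{T_E}-\delta$ has trivial corestriction. The
  latter class is therefore the restriction of a class on $T_{E^s}$.
  Subtracting the pull-back of that class from $\xi$ does not change
  $\xi$ on $\ker(x)$, and completes the step.

  \vspace{2pt}
  \noindent{\bf Step 2:} passage from $\langle s\rangle$ to $\Gamma$.
  \vspace{2pt}

  Choose a finite quotient $\overline G$ of $G$ through which
  $x:G\to\langle s\rangle\subseteq\Gamma$ factors, and a finite totally
  real Galois extension $M/E_0$ containing $E$. If they are large
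  enough, $\xi$ comes from a class on
  $\overline G\times_\Gamma\Gal(M/E_0)$ whose restriction to $\Gal(M/E)$
  is invariant under $\Gal(M/E_0)$. Let $P_0$ be the corresponding
  central extension by a group $\{1,z\}$, and let $\Delta\subset P_0$ be
  the preimage of $1\times\Gal(M/E)$.

  By invariance, conjugation by each $\tau\in\Gal(M/E_0)$ lifts to an
  automorphism of $\Delta$ fixing $z$. Form the semidirect product
  $P_\tau=\Delta\rtimes\langle a_\tau\rangle$, where $a_\tau$ acts by
  this automorphism and has finite order divisible by that of $\tau$.
  The amalgamated product of $P_0$ and all the $P_\tau$ along $\Delta$
  maps onto $\Gal(M/E_0)$, by the projection on $P_0$ and by
  $a_\tau\mapsto\tau$. An amalgam of finitely many finite groups is
  residually finite \cite[II.2.6]{Ser80}. So this map factors as
  $p:P\to\Gal(M/E_0)$, for a finite quotient $P$ in which $P_0$ embeds.
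  In $P$ the subgroup $\Delta$ is normal and $z$ is central. The group
  $Q=P/\Delta$ surjects onto $\Gamma$ and contains
  $P_0/\Delta=\overline G$. This defines $h:G\to Q$.

  \vspace{2pt}
  \noindent{\bf Step 3:} the algebra and the variety.
  \vspace{2pt}

  Let $Y$ be the $(-1)$-eigenspace of $z$ in $\QQ[P]$, with a
  $P$-invariant positive definite form. Let $P$ act on
  $\End(Y)\otimes M$ by conjugation on the first factor and through $p$
  on the second, and put
  \[
    C=(\End(Y)\otimes M)^\Delta .
  \]
  By Galois descent, $C$ is central simple over $E$ and
  $C\otimes_EM=\End(Y)\otimes M$. The group $\Delta$ acts semilinearly
  on $Y\otimes M$, commuting with $C$, and $z$ acts as $-1$. Hence
  $[C]=\delta$, as in Lemma~\ref{lem:xi}. Transposition defines an
  involution $*$ of $C$, which is positive because $M$ is totally real.
  The group $Q$ acts on $(C,*)$ and induces $\Gamma$ on $E$. In type
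  III, replace $C$ by $C\otimes_\QQ(-1,-1)_\QQ$, with the canonical
  involution and the trivial action on the second factor. Now $C$ is a
  matrix algebra over $D$ in all cases.

  Apply Proposition~\ref{prop:realization}. The variety $B$ is
  geometrically a power of a simple variety $A$, up to isogeny. Over a
  sufficiently big Galois extension $L/K$, the latter is a $K$-variety
  with invariants $(D,\Gamma)$, and $L$ is large. The decomposition
  group $G$ determines a place $w\mid v$ of $L'$ of local degree $2$,
  with decomposition group $\ker(x)$. For $\sigma\in\ker(x)$, the two
  elements of $P_0$ above $(\sigma,1)$ are linear isometries of
  $U=Y\otimes\Qbar$ which induce $\sigma$ on $C$. (In type III, $U$ has
  an extra $2$-dimensional factor, on which they act trivially.) By
  Lemma~\ref{lem:xi}, the localization of $b_A$ at $w$ is
  $\xi|_{\ker(x)}\neq0$. So $A$ is obstructed.
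\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Obstructed varieties over every number field}
An obstructed variety has $n\geq2$ and $|\Gamma|\geq2$, so $N\geq4$.
This bound is attained over every base. We use twists of curves whose
real multiplication goes back to Tautz, Top and Verberkmoes \cite{TTV}.

Given a number field $K$, let $m\geq4$ be the least power of $2$ such
that $\zeta+\zeta^{-1}\notin K$, where $\zeta$ is a primitive $2m$-th
root of unity. Then $K(\zeta+\zeta^{-1})/K$ is quadratic. Let $v$ be an
odd prime of $K$ inert in this extension, and let $v'$ be any other odd
prime. Choose $t\in K$, $t\neq1/4$, with $v(t)=1$ and $v'(1-4t)>0$. Let
$B$ be the Jacobian of the genus $m$ curve
\[
  \mathcal C:\ y^2=x(x^{2m}+x^m+t).
\]

\begin{theorem}\label{thm:examples}
  The variety $B_{\Qbar}$ is isogenous to $A^2$, where $A$ has dimension
  $m/2$ and geometric endomorphism algebra $\QQ(\zeta+\zeta^{-1})$. Over
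  a sufficiently big $L$, it is an obstructed $K$-variety with $N=4$.
  As $t$ varies, these varieties lie in infinitely many geometric
  isogeny classes.
\end{theorem}
\begin{proof}
  Let $a^m=t$. The curve has the automorphisms
  \[
    \alpha(x,y)=(\zeta^2x,\zeta y),\qquad
    \beta(x,y)=\bigl(a/x,\sqrt{at}\,y/x^{m+1}\bigr).
  \]
  Here $\alpha^m$ is the hyperelliptic involution, $\beta^2=1$ and
  $\beta\alpha\beta=\alpha^{-1}$. So $\QQ(\alpha)\simeq\QQ(\zeta)$, and
  $\alpha,\beta$ generate a subalgebra $M_2(E)$ of $\End^0(B_{\Qbar})$
  with center $E=\QQ(\alpha+\alpha^{-1})$. We embed $E$ in $\Qbar$ by
  $\alpha\mapsto\zeta$. Fix $\lambda$ with $\ell$ prime to $v$. For odd
  $i$, let $V(i)$ be the $\lambda(\zeta^i)$-eigenspace of $\alpha$ on
  $V$. It is a $2$-dimensional representation of $\Gal_{K(\zeta)}$.

  \vspace{2pt}
  \noindent{\bf Fact 1:} each $V(i)$ is irreducible on every open
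  subgroup.
  \vspace{2pt}

  Modulo $v'$ the curve is $y^2=x(x^m+1/2)^2$, a rational curve with $m$
  nodes. So $B$ has purely toric reduction, and $\End^0(B_{\Qbar})$ acts
  faithfully on the rational character group of the torus. That space
  has dimension $m=[\QQ(\alpha):\QQ]$, so $\QQ(\alpha)$ is its own
  commutant. The claim follows from Faltings's theorems.

  \vspace{2pt}
  \noindent{\bf Fact 2:} inertia at $v$ acts through a cyclic group of
  order $2m$, which has a generator with eigenvalues $1$ and
  $\lambda(\zeta^i)$ on $V(i)$ for all $i$.
  \vspace{2pt}

  Let $\varpi^{2m}=t$. The substitutions $(x,y)=(x_1,x_1^{m/2}y_1)$ and
  $(x,y)=(\varpi^2x_2,\varpi^{m+1}y_2)$ exhibit two distinct components
  \[
    \mathcal C_k:\ y_k^2=x_k(x_k^m+1),\qquad k=1,2,
  \]
  of the stable reduction at $v$. Each has genus $m/2$. So $B$ has
  potentially good reduction, $V$ is the sum of the Tate modules of
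  their Jacobians, and inertia acts through its action on these
  components. On each of them $\alpha^m$ is the hyperelliptic
  involution, so each contributes a line to $V(i)$. Inertia acts
  trivially on $\mathcal C_1$. It acts on $\mathcal C_2$ through its
  action on $\varpi$, which gives the group generated by
  $(x_2,y_2)\mapsto(\zeta^2x_2,\zeta^{m+1}y_2)$. This automorphism is
  $\alpha^{m+1}$, and it generates $\langle\alpha\rangle$. The claim
  follows.

  \vspace{2pt}
  Suppose that $V(i)$ and $V(i')$ are isomorphic on an open normal
  subgroup of $\Gal_{K(\zeta)}$. By Fact 1 the intertwining maps form a
  line, so the two representations are twists of each other by a
  character. Comparing ratios of eigenvalues in Fact 2 gives
  $i'\equiv\pm i\pmod{2m}$. By Faltings, $\End^0(B_{\Qbar})$ has
  dimension at most $2m$, so it equals $M_2(E)$. Hence
  $B_{\Qbar}\sim A^2$ with $\End^0(A)=E$, and $A$ is isogenous to its
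  conjugates because $B$ is defined over $K$. The Galois action on
  $\alpha$ is cyclotomic, so $L'=K(\zeta+\zeta^{-1})$. Thus $n=2$ and
  $N=4$.

  Let $w$ be the place of $L'$ above $v$ and let $q$ be the norm of $v$.
  By the choice of $m$ and $v$, we have $q\equiv\pm1\pmod m$ and
  $q\not\equiv\pm1\pmod{2m}$. As $4\mid m$, this gives
  \[
    q^2\equiv1+2m\pmod{4m}.
  \]
  In particular $\zeta\in L'_w$. Now $V(1)$ is the tensor product of
  $\rhot$ and the $\zeta$-eigenline of $\alpha$ in $U$, on which
  $\Gal_{K(\zeta)}$ acts by a character $\eta$. Since $\Psi_\lambda$ is
  alternating and $n=2$, we get $\det V(1)=\eps\eta^2\chi_\ell$. By Fact
  2, $\eps\eta^2$ has order $2m$ on inertia at $w$, so it corresponds to
  a character of $\FF_{q^2}^\times$ of order $2m$. As $(q^2-1)/2m$ is
  odd, this character is non-trivial on $-1$. Hence $\eps_w(-1)=-1$. The
  place $w$ has local degree $2$, so $A$ is obstructed by
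  \eqref{eq:sign}.

  Finally, a geometric isogeny class has potentially toric reduction
  above only finitely many primes of $K$, while $v'$ was arbitrary.
\end{proof}

\subsection{Abelian surfaces with real multiplication}

\begin{corollary}
  Let $A$ be a $K$-variety of dimension $2$ with $D=\QQ(\sqrt a)$, where
  $a>1$ is a squarefree integer. If $a$ is not a sum of two squares,
  then $\rhoA$ can be chosen irreducible and symplectic for all
  $\lambda$.

  This fails for $a=2$. Over a suitable $L$, the Jacobian of
  \eqref{eq:curve} is a $\QQ$-variety with $D=\QQ(\sqrt2)$ and $N=4$,
  and for no $\ell$ does a representation of $\Gal_\QQ$ built from it
  take values in $\GSp_4(\Qlbar)$ or $\GO_4(\Qlbar)$.
\end{corollary}
\begin{proof}
  The number $-1$ is a norm from $\QQ(\sqrt a)$ exactly when $a$ is a
  sum of two squares. So the first claim follows from
  Corollary~\ref{cor:necessary} and Theorem~\ref{thm:criterion}.

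  For the second, take $K=\QQ$, $m=4$, $t=3$, $v=3$ and $v'=11$ in
  Theorem~\ref{thm:examples}. Over $\Qbar$, rescaling turns $\mathcal C$
  into $y^2=x(x^8+x^4/\sqrt3+1)$, and
  \[
    (x,y)\mapsto\bigl(x+1/x,\ y(x+1)/x^3\bigr)
  \]
  maps this curve onto the genus $2$ curve \eqref{eq:curve}. The
  Jacobian of the latter is a factor of $B_{\Qbar}\sim A^2$, so it is
  isogenous to the obstructed surface $A$. Theorem~\ref{thm:double}
  completes the proof.
\end{proof}

\end{document}
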